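\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\End}{End}
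\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the existence of Cartan subalgebras
for restrictions of $\mathfrak{g}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be an irreducible module of an algebra $\cA$ that forms a generalized pair
with a connected reductive group $G$.
M.\ Kitagawa proved that the $\cZ(\g)$-supports of the non-zero vectors of $V$ have a common dimension
and, if $\cA$ has at most countable dimension, that they come from parallel affine subspaces
in the dual of a Cartan subalgebra.
We give a short proof of both results.
It combines the Jacobson density theorem with an identity of Kostant and Bernstein--Gelfand,
whose proof is included.

The argument needs only $\End_{\cA}(V)=\CC$ in place of countability.
We also remove the real sphericity assumption from Kitagawa's theorem
on the annihilator of a restriction.
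\end{abstract}

\section{Introduction}

Our aim is to give a simple proof of the two main theorems of M.\ Kitagawa \cite{Ki-Cartan}.
They describe how the center $\cZ=\cZ(\g)$ of $\cU(\g)$ acts on an irreducible module of a larger algebra,
and they are the basis of his definition of small Cartan subalgebras in the branching problem.

Let $G$ be a connected complex reductive algebraic group with Lie algebra $\g$,
Cartan subalgebra $\h$ and Weyl group $W$.
We view $\cZ$ as the coordinate ring of $\h^*/W$ and write $q\colon\h^*\to\h^*/W$ for the projection.
The support of a vector $v$ in a $\g$-module is the variety $\cV(\Ann_{\cZ}(v))\subset\h^*/W$.
A non-zero $\g$-module is called \textit{equi-rank} if the supports of all its non-zero vectors
have the same dimension.

Let $(\cA,G)$ be a generalized pair (Definition \ref{def:Pair}).
For instance, $\cA$ may be the enveloping algebra of the Lie algebra of an algebraic group containing $G$,
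or the algebra of differential operators on a smooth $G$-variety.
Let $R\subset\h^*$ be the set of weights of the $G$-module $\cA$.
The following are \cite[Theorems 1.1 and 1.2]{Ki-Cartan}.

\begin{theorem}\label{intro:EquiRank}
Every irreducible $\cA$-module is equi-rank as a $\g$-module.
\end{theorem}

\begin{theorem}\label{intro:Affinity}
If $\cA$ has at most countable dimension and $V$ is an irreducible $\cA$-module,
then one can find a subspace $\fa^*\subset\h^*$ and a point $\lambda_0\in\h^*$ such that
\begin{enumerate}
\item $\fa^*$ is spanned by differences of elements of $R$, and
\item each $P\in\Ass_{\cZ}(V)$ satisfies $\cV(P)=q(\fa^*+\lambda_0+\alpha)$ for some $\alpha\in R$.
\end{enumerate}
\end{theorem}

We prove them as Theorems \ref{thm:EquiRank} and \ref{thm:Affinity},
which also cover the more detailed versions \cite[Theorems 3.20 and 3.25]{Ki-Cartan}.

The proof in \cite{Ki-Cartan} studies supports through quotient modules with infinitesimal characters.
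It quotes Kostant's theorem on tensor products, with a uniform bound on the order of nilpotence,
and proceeds through eight lemmas.
These involve prime filtrations, generic freeness in countable dimension and the non-vanishing of $V_P/PV_P$.
A very general point of $\cV(P)$ then gives an embedding of a submodule of $V$ into an infinite product.
When $G$ is a torus, Kitagawa has a simpler proof under the weaker hypothesis $\End_{\cA}(V)=\CC$;
see \cite[Theorem 5.4]{Ki-Dmod} and \cite[Subsection 3.4]{Ki-Cartan}.

We treat every $G$ under this weaker hypothesis, and we work with a single vector $v$.
No quotient or localization of $V$ is constructed, and no bound on nilpotence is needed.
The idea is as follows.
An element $a\in\cA$ moves the support of $v$ by finitely many weights.
Replacing $a$ by a suitable sum $\sum_i x_iay_i$ with $x_i,y_i\in\cZ$,
we can exclude the weights lying in a given closed subset of $\h^*$ (Lemma \ref{lem:Support}).
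The elements $x_i,y_i$ do not depend on $a$.
So we may choose $a$ afterwards, by the density theorem, in such a way that the support does not move at all.
It follows that many weights translate a component of the support into itself,
and this forces the component to be affine.

The identity behind Lemma \ref{lem:Support} is due to Kostant \cite{Kos75}
and Bernstein--Gelfand \cite[Theorem 2.5]{BG80}.
Passing from one vector to the whole module by means of finite-dimensional submodules of $\cA$
goes back to T.\ Kobayashi \cite[Lemma 1.5]{Kob98}.
The last step, which recognizes an affine subspace by its translations, is as in \cite{Ki-Cartan}.
Our contribution is the way of producing these translations from the density theorem.

In the branching problem we obtain the following consequence.
Let $\tg$ be a complex semisimple Lie algebra, and suppose that $G$ is an algebraic subgroup of $\Aut(\tg)$,
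so that $\g\subset\tg$.

\begin{theorem}\label{intro:Ann}
For every irreducible $\tg$-module $V$, we have
$\cV(\Ann_{\cZ}(V))=\bigcup_{i=1}^r q(\fc^*+\beta_i)$
for some subspace $\fc^*\subset\h^*$ and some $\beta_1,\ldots,\beta_r\in\h^*$.
\end{theorem}

In \cite[Theorem 1.4 and Subsection 4.5]{Ki-Cartan}, this is shown for spherical $\g$,
and for Harish-Chandra modules restricted to real spherical subgroups.

Section 2 sets up the notation, proves the identity and states the density theorem.
Theorems \ref{intro:EquiRank} and \ref{intro:Affinity} are proved in Section 3,
and Theorem \ref{intro:Ann} in Section 4.

\subsection*{Notation and convention}

Vector spaces, algebras and tensor products are over $\CC$, and associative algebras have a unit.
Topological terms refer to the Zariski topology, and $\dim\emptyset=-1$.
The zero set of an ideal $I\subset\cZ$ in $\h^*/W$ is written $\cV(I)$.
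For a $\cZ$-module $V$, the set $\Ass_{\cZ}(V)$ consists of the prime ideals of the form $\Ann_{\cZ}(v)$.
As $\cZ$ is noetherian, this set is non-empty if $V\neq0$,
and it contains every prime ideal minimal over the annihilator of a vector of $V$.
For $X,Y\subset\h^*$, we put $X\pm Y=\{x\pm y : x\in X,\ y\in Y\}$.

\section{Preliminary}

This section collects the known material that we use.

\subsection{Generalized pair}

By a $G$-module we mean a rational representation of $G$, that is,
a sum of finite-dimensional algebraic representations.
We write $R(F)$ for the set of $\h$-weights of a $G$-module $F$.
It is $W$-stable.

\begin{definition}\label{def:Pair}
A \textit{generalized pair} $(\cA,G)$ consists of an associative algebra $\cA$,
a rational action of $G$ on $\cA$ by automorphisms,
and a $G$-equivariant homomorphism $\iota\colon\cU(\g)\to\cA$,
such that the differential of the action is $X\cdot a=[\iota(X),a]$ for $X\in\g$ and $a\in\cA$.
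\end{definition}

We fix a generalized pair $(\cA,G)$, put $R=R(\cA)$ and drop $\iota$ from the notation.
The commutative algebra $\cZ\otimes\cZ$ acts on $\cA$ by
\[
\xi*a=\sum_i x_iay_i\qquad\Bigl(\xi=\sum_i x_i\otimes y_i,\ a\in\cA\Bigr).
\]

\subsection{Infinitesimal character}

Choose a triangular decomposition $\g=\mathfrak{n}^-\oplus\h\oplus\mathfrak{n}$,
and let $\rho$ be the half sum of the positive roots.
The Harish-Chandra isomorphism identifies $\cZ$ with the algebra of $W$-invariant polynomials on $\h^*$,
so that $z\in\cZ$ acts by the scalar $z(\lambda)$ on the irreducible module of highest weight $\lambda-\rho$.
Thus $\cZ\otimes\cZ$ is the algebra of $(W\times W)$-invariant polynomials
$\xi(\nu,\lambda)$ on $\h^*\times\h^*$.

The next lemma is a form of Kostant's theorem; see \cite[Theorem 2.5]{BG80}.
We prove it in the classical way, by testing on finite-dimensional modules.

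\begin{lemma}[Kostant, Bernstein--Gelfand]\label{lem:Identity}
Let $F\subset\cA$ be a finite-dimensional $G$-submodule and $\xi\in\cZ\otimes\cZ$.
If $\xi(\lambda+\mu,\lambda)=0$ for all $\lambda\in\h^*$ and $\mu\in R(F)$,
then $\xi*a=0$ for all $a\in F$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_i x_i\otimes y_i$.
Let $\delta\colon\cU(\g)\to\End_{\CC}(F)\otimes\cU(\g)$ be the homomorphism given by
$\delta(X)=\mathrm{ad}(X)\otimes1+1\otimes X$ for $X\in\g$, and put
\[
T=\sum_i\delta(x_i)(1\otimes y_i).
\]
This is a matrix with entries in $\cU(\g)$, and it acts on $F\otimes M$ for any $\g$-module $M$.

Let $M$ be an irreducible $G$-module with highest weight vector $m$ of weight $\lambda-\rho$.
As $F\otimes m$ generates $F\otimes M$ over $\mathfrak{n}^-$,
each irreducible summand of $F\otimes M$ has highest weight $\lambda+\mu-\rho$ for some $\mu\in R(F)$.
On this summand, $T$ acts by $\xi(\lambda+\mu,\lambda)=0$.
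Hence the entries of $T$ annihilate every irreducible $G$-module,
and therefore the regular representation $\cO(G)$.
But $\cU(\g)$ acts faithfully on $\cO(G)$, as the algebra of left invariant differential operators.
So $T=0$.

Now take $M=\cA$, with $\g$ acting by left multiplication.
The product map $F\otimes\cA\to\cA$ is $\g$-linear because $[X,a]b+aXb=Xab$.
It therefore sends $T(a\otimes1)=0$ to $\xi*a$.
\end{proof}

\subsection{Density theorem}

The following two textbook facts hold for an irreducible module $V$ of any associative algebra $\cA$.

\begin{fact}[Dixmier's lemma, {\cite[0.5.2]{Wa88}}]\label{fact:Dixmier}
If $\cA$, and hence $V$, has at most countable dimension, then $\End_{\cA}(V)=\CC$.
\end{fact}

\begin{fact}[Jacobson's density theorem, {\cite[XVII, \S3]{La02}}]\label{fact:Density}
If $\End_{\cA}(V)=\CC$, then every linear map from a finite-dimensional subspace of $V$ to $V$
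is given by the action of an element of $\cA$.
\end{fact}

\section{General theory}

Both main theorems will follow from one estimate of supports.
For a vector $v$ in a $\g$-module, put
\[
\Sigma(v)=q^{-1}(\cV(\Ann_{\cZ}(v)))\subset\h^*.
\]
The morphism $q$ is finite, so it maps a closed set onto a closed set of the same dimension.
In particular, a $W$-stable closed subset of $\h^*$ is the common zero set
of the elements of $\cZ$ that vanish on it.

\subsection{Equi-rank theorem}

\begin{lemma}\label{lem:Support}
Let $V$ be an $\cA$-module, $v\in V$, $a\in\cA$ and $\xi\in\cZ\otimes\cZ$.
Choose a finite-dimensional $G$-submodule $F\subset\cA$ containing $a$, and put
\[
E=\{\mu\in R(F) : \xi(\lambda+\mu,\lambda)\neq0\text{ for some }\lambda\in\h^*\}.
\]
Then $E$ is a finite $W$-stable subset of $R$, and $\Sigma((\xi*a)v)\subset\Sigma(v)+E$.
\end{lemma}

\begin{proof}
The set $E$ is $W$-stable by the invariance of $\xi$.
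Hence $\Sigma(v)+E$ is closed and $W$-stable.
Put $b=\xi*a$ and let $z\in\cZ$ vanish on $\Sigma(v)+E$.
It suffices to show that a power of $z$ annihilates $bv$.

Following \cite{Kos75}, consider the polynomial
\[
\eta(\nu,\lambda)=\prod_{\mu\in E}\bigl(z(\nu)-z(\lambda+\mu)\bigr).
\]
It lies in $\cZ\otimes\cZ$, since $E$ is $W$-stable.
For $\mu\in R(F)$, either $\eta$ or $\xi$ vanishes at all the points $(\lambda+\mu,\lambda)$.
So Lemma \ref{lem:Identity} gives $\eta*b=(\eta\xi)*a=0$.
It follows that $(\zeta*b)v=0$ for every $\zeta$ in the ideal
\[
J=(\eta)+\cZ\otimes\Ann_{\cZ}(v)\subset\cZ\otimes\cZ.
\]
If $(\nu,\lambda)$ is a common zero of $J$, then $\lambda\in\Sigma(v)$,
and so $z(\nu)^{|E|}=\eta(\nu,\lambda)=0$.
By the Nullstellensatz, $z^n\otimes1\in J$ for some $n$.
Thus $z^nbv=0$.
\end{proof}

Theorem \ref{intro:EquiRank} comes from the case $\xi=1$.

\begin{theorem}\label{thm:EquiRank}
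For an $\cA$-module $V$ and $k\geq-1$, the set
$\cR_k(V)=\{v\in V:\dim\Sigma(v)\leq k\}$ is an $\cA$-submodule.
In particular, $V$ is equi-rank if it is irreducible.
\end{theorem}

\begin{proof}
Clearly $\Sigma(v+v')\subset\Sigma(v)\cup\Sigma(v')$.
Lemma \ref{lem:Support} with $\xi=1$ gives $\dim\Sigma(av)\leq\dim\Sigma(v)$ for $a\in\cA$.
So $\cR_k(V)$ is a submodule, and it equals $0$ or $V$ when $V$ is irreducible.
\end{proof}

\subsection{Cartan subalgebra}

In view of Fact \ref{fact:Dixmier}, the next theorem contains Theorem \ref{intro:Affinity}.
The dual of $\fa^*$ is the small Cartan subalgebra for $V$ in the sense of \cite{Ki-Cartan}.

\begin{theorem}\label{thm:Affinity}
Let $V$ be an irreducible $\cA$-module with $\End_{\cA}(V)=\CC$.
There are a subspace $\fa^*\subset\h^*$ and a point $\lambda_0\in\h^*$ such that
\begin{enumerate}
\item $\fa^*$ is spanned by differences of elements of $R$,
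\item each $Q\in\Ass_{\cZ}(V)$ satisfies $\cV(Q)=q(\fa^*+\lambda_0+\alpha)$ for some $\alpha\in R$, and
\item for each $0\neq u\in V$, the variety $\cV(\Ann_{\cZ}(u))$ is a finite union of sets
$q(\fa^*+\lambda_0+\alpha)$ with $\alpha\in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $v\in V$ such that $P=\Ann_{\cZ}(v)$ is prime.
Put $X=\Sigma(v)$, $d=\dim X$ and
\[
D=\{\mu\in R:\dim(X\cap(X+\mu))=d\}.
\]
Since $X$ and $R$ are $W$-stable, so is $D$.

\smallskip
\noindent\textit{Step 1: we have $\dim\overline{D}\geq d$.}
Suppose not, and fix $\lambda_1\in X$.
Then $W\lambda_1+\overline{D}$ has dimension less than $d$, so it misses some $\nu_1\in X$.
The finite set $W\nu_1-W\lambda_1$ is then disjoint from $\overline{D}$.
Take a polynomial $f$ on $\h^*$ that equals $1$ on this finite set and $0$ on $\overline{D}$, and put
\[
\xi(\nu,\lambda)=\prod_{w,w'\in W}f(w\nu-w'\lambda).
\]
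This is an element $\xi=\sum_i x_i\otimes y_i$ of $\cZ\otimes\cZ$, and
\begin{equation}\label{eqn:Xi}
\xi(\nu_1,\lambda_1)=1,\qquad
\xi(\lambda+\mu,\lambda)=0\quad(\lambda\in\h^*,\ \mu\in D).
\end{equation}

The elements of $P$ vanish at $\lambda_1$,
so $yv\mapsto y(\lambda_1)v$ is a well-defined linear map $\cZ v\to V$.
By Fact \ref{fact:Density}, some $a\in\cA$ satisfies $ay_iv=y_i(\lambda_1)v$ for all $i$.
Hence
\[
(\xi*a)v=zv,\qquad\text{where } z=\sum_i y_i(\lambda_1)x_i\in\cZ.
\]
We have $z\notin P$, because $z(\nu_1)=\xi(\nu_1,\lambda_1)=1$.
As $P$ is prime, $\Ann_{\cZ}(zv)=P$, and so $\Sigma(zv)=X$.
Now Lemma \ref{lem:Support} and \eqref{eqn:Xi} give $X\subset X+E$ for a finite set $E\subset R\setminus D$.
Thus $X$ is the union of the finitely many closed sets $X\cap(X+\mu)$ with $\mu\in E$,
each of dimension less than $d$.
This is a contradiction.

\smallskip
\noindent\textit{Step 2: a component of $X$ is an affine subspace.}
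The set $D$ is the union of the finitely many sets
\[
D_{A,B}=\{\mu\in R:A+\mu=B\},
\]
where $A$ and $B$ run over the $d$-dimensional irreducible components of $X$.
By Step 1, we can fix $A$ and $B$ with $\dim\overline{D_{A,B}}\geq d$.
Let $\fa^*$ be the span of $D_{A,B}-D_{A,B}$.
Then assertion 1 holds, and $\dim\fa^*\geq d$ because $D_{A,B}$ lies in a translate of $\fa^*$.

For $\mu,\mu'\in D_{A,B}$ we have $A+(\mu-\mu')=A$.
So $A$ is stable under translation by $\ZZ(\mu-\mu')$, and, being closed, by $\CC(\mu-\mu')$.
Pick $\lambda_0\in A$.
Then $\fa^*+\lambda_0\subset A$, and equality holds since $A$ is irreducible of dimension $d$.
Likewise $q(A)=\cV(P)$, since $\cV(P)$ is irreducible of dimension $d$.
Hence $X=WA$.

\smallskip
\noindent\textit{Step 3: the other vectors.}
Let $Q\in\Ass_{\cZ}(V)$.
Since $V=\cA v$, we have $Q=\Ann_{\cZ}(a'v)$ for some $a'\in\cA$.
Lemma \ref{lem:Support} with $\xi=1$ gives a finite $W$-stable set $E'\subset R$ such that
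\[
\cV(Q)\subset q(WA+E')=\bigcup_{\alpha\in E'}q(\fa^*+\lambda_0+\alpha).
\]
The sets on the right are closed and irreducible of dimension $d$,
and so is $\cV(Q)$ by Theorem \ref{thm:EquiRank}.
Hence $\cV(Q)$ is one of them, which is assertion 2.
Assertion 3 follows, since the finitely many minimal primes over $\Ann_{\cZ}(u)$ belong to $\Ass_{\cZ}(V)$.
\end{proof}

\begin{remark}
The hypothesis $\End_{\cA}(V)=\CC$ enters only in the choice of $a$ in Step 1.
It cannot be dropped, by the example in \cite[Remark 3.26]{Ki-Cartan}.
In that example the center of $\cA$ contains a transcendental field extension of $\CC$.
\end{remark}

\section{Branching problem}

We deduce Theorem \ref{intro:Ann} from Theorem \ref{thm:Affinity}.
As in \cite[Theorem 3.27]{Ki-Cartan}, we replace $V$ by an irreducible module
with the same annihilator in $\cZ$, on which this annihilator is determined by finitely many vectors.
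We take a bimodule for this purpose, and no sphericity is then required.

Let $\tg$ and $G\subset\Aut(\tg)$ be as in the introduction.
We need the finiteness of length of finitely generated Harish-Chandra modules
with an infinitesimal character, in the case of a complex group.

\begin{fact}[see {\cite[Theorems 3.4.1 and 4.2.1]{Wa88}}]\label{fact:Length}
For a maximal ideal $\mathfrak{m}$ of $\cZ(\tg)$,
the $\cU(\tg)$-bimodule $\cU(\tg)/\mathfrak{m}\,\cU(\tg)$ has finite length.
\end{fact}

\begin{proof}[Proof of Theorem \ref{intro:Ann}]
Put $\cB=\cU(\tg)/\Ann_{\cU(\tg)}(V)$.
By Fact \ref{fact:Dixmier}, $\cZ(\tg)$ acts on $V$ by scalars.
So $\cB$ has a minimal non-zero two-sided ideal $L$ by Fact \ref{fact:Length}.
Since $\cB$ is noetherian, $L=b_1\cB+\cdots+b_s\cB$ for some non-zero $b_j\in L$.
Since $V$ is a faithful irreducible $\cB$-module, $LV=V$.
Letting $\cZ$ act on $L$ by left multiplication, we obtain
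\[
\Ann_{\cZ}(V)=\Ann_{\cZ}(L)=\bigcap_{j=1}^s\Ann_{\cZ}(b_j).
\]

Put $\cA=\cU(\tg)\otimes\cU(\tg)^{\mathrm{op}}$.
Let $G$ act on the first factor only, and set $\iota(u)=u\otimes1$.
Then $(\cA,G)$ is a generalized pair, $\cA$ has at most countable dimension,
and $L$ is an irreducible $\cA$-module.
By Theorem \ref{thm:Affinity} for $L$, there is one subspace $\fc^*\subset\h^*$ such that
every $\cV(\Ann_{\cZ}(b_j))$ is a finite union of sets of the form $q(\fc^*+\beta)$.
Taking the union over $j$ finishes the proof.
\end{proof}

\end{document}
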